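# Sample-optimal multi-time quantum process tomography without feed-forward

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temporally correlated noise is fully described by a multi-time process matrix, which has been reconstructed on superconducting hardware from measure-and-prepare operations. We determine how many experimental runs such a reconstruction needs, up to absolute constants, for every system dimension and number of times. For a qubit probed at $k$ intermediate times, measure-and-prepare tomography needs $\Theta(100^k/\varepsilon^2)$ runs to reach error $\varepsilon$ in the strategy norm, even with feed-forward. Omitting each mid-circuit measurement with probability $2/5$ lowers this to $\Theta(76^k/\varepsilon^2)$. This requires no extra hardware and is optimal among all protocols without a quantum memory. One ancilla qubit gives $\Theta(64^k/\varepsilon^2)$, which is optimal unless quantum information is kept between runs. With no restriction at all, the cost is $\Theta(16^k/\varepsilon^2)$. We also obtain rigorous error bars for the physical estimate, including under readout misassignment.

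## 1 Introduction

Errors in a quantum processor can be correlated from one gate to the next, and such non-Markovian noise is not captured by characterising each gate separately. Its complete description is the process matrix, also called a comb or process tensor [1, 2].

Early experiments probed the system with sequences of unitaries and recovered only part of this object [3]. Giarmatzi *et al.* [4] obtained all of it for a three-time process on a superconducting qubit. They measured at the intermediate time and inferred the re-prepared state from the outcome, which removes the need for feed-forward. Randomised measure-and-prepare operations also underlie multi-time classical shadows [5]. More recently, Roy *et al.* [6] showed that one ancilla qubit gives informationally complete probes for any number of times, and raised the question of how different probes compare statistically.

For an ordinary channel the statistical cost is known. With $D$ the product of input and output dimensions, diamond-norm error $\varepsilon$ takes $\Theta(D^3/\varepsilon^2)$ uses without quantum memory between uses [7], and $\Theta(D^2/\varepsilon^2)$ with it [8, 9]. These results do not carry over to several times. There the experimenter can act between the steps, which strengthens both the probes and the relevant norm, and entangling the probes across times is itself a resource. To our knowledge, no matching bounds were available for multi-time processes.

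Here we obtain matching bounds at four levels of experimental control. They show that the protocol of Ref. [4] is exponentially suboptimal in the number of times, and that the same hardware can reach the optimum for probes without quantum memory. The work is theoretical, and we report no data or simulations.

## 2 Multi-time quantum process tomography

A system of dimension $d\ge2$ is prepared at time $0$, operated on at times $1,\dots,k$, and measured at time $k+1$. We call the spaces $O_0,I_1,O_1,\dots,I_k,O_k,I_{k+1}$ *legs*. Their total dimension is $D=d^{2k+2}$. The experiment of Ref. [4] has $d=2$ and $k=1$.

A process is an operator $W\ge0$ on the legs satisfying

$$W^{(k+1)}=W,\qquad \operatorname{Tr}_{I_j}W^{(j)}=W^{(j-1)}\otimes\mathbb 1^{O_{j-1}},\qquad W^{(0)}=1 .$$

Its normalised Choi state is $\rho=W/\sqrt D$.

One run of an experiment is described by a *tester*: operators $T_\xi\ge0$ such that $p(\xi)=\operatorname{Tr}[WT_\xi]$ sums to one for every process. Random settings are counted as part of the record $\xi$. We use the Choi convention of Ref. [4], in which a Kraus operator $K$ is represented by $|\bar K\rangle\!\rangle\langle\!\langle\bar K|$, with $|K\rangle\!\rangle=\sum_i|i\rangle\otimes K|i\rangle$. The symbols $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ denote the trace, Frobenius and operator norms.

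We measure errors in the strategy norm [10],

$$\|\Delta\|_\diamond=\sup_{\{T_\xi\}}\sum_\xi|\operatorname{Tr}[\Delta T_\xi]| .$$

An estimate within $\varepsilon$ of $W$ predicts the statistics of every single-run experiment to $\ell_1$ error $\varepsilon$, whatever ancillas and feedback it uses.

A tester can prepare $\rho$ from maximally entangled pairs and measure it, so $\|\rho-\rho'\|_1\le\|W-W'\|_\diamond$. The gap can be very large. For qubits, let $\psi$ project onto $|0\rangle$ on $O_0$ and onto $|\mathbb 1\rangle\!\rangle/\sqrt2$ at every intermediate time. The states $(\mathbb 1+\psi\otimes\sigma_z)/D$ and $\mathbb 1/D$ are then at trace distance $2/D$, while the processes are at strategy distance $1$. Guarantees from state tomography therefore cannot simply be imported.

We consider four nested classes of protocols.

- **Measure-and-prepare (MP).** Every operation is entanglement breaking. Each $T_\xi$ is separable across all legs.
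- **Time-local (TL).** Any instrument may be used, but the experimenter carries only classical information between times. Each $T_\xi$ is separable across times.
- **Single-run (SR).** Any tester may be used, but only classical information passes between runs.
- **Unrestricted (U).** The $n$ runs may be interleaved and processed coherently, so that $p(\xi)=\operatorname{Tr}[W^{\otimes n}T_\xi]$ with $T_\xi\ge0$.

All four classes allow feed-forward and adaptation to earlier runs.

Each of the first three classes groups the legs into *blocks*, across which its testers are separable. The blocks are single legs for MP, single times for TL, and the whole space for SR. With block dimensions $m_b$, define

$$\Gamma=\prod_b m_b\,(m_b^2+m_b-1). \tag{1}$$

## 3 Multi-time tomography protocols without feed-forward

In both protocols below, all settings are drawn before the run. Each run yields a Hermitian *snapshot* $X$ with mean $\rho$.

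**Protocol 1: measure only sometimes.** Draw all unitaries independently from a unitary 2-design, such as the Clifford group for a qubit.

1. At time $0$, prepare $V|0\rangle$.
2. At each intermediate time, apply $U^\dagger$. With probability $q$, measure in the computational basis, and otherwise do nothing. Then apply $V$.
3. At the last time, apply $U^\dagger$ and measure.

The realised Kraus operator at an intermediate time is $V|a\rangle\langle a|U^\dagger$ or $VU^\dagger$. At every time the Choi operator is proportional to a rank-one projector, and we let $\psi$ be the tensor product of these projectors.

We use two values of $q$. For $q=1$ the protocol is a randomised form of that in Ref. [4], and we take the MP blocks. For

$$q=q_*=\frac{d+1}{d^2+1},$$

which is $3/5$ for a qubit, we take the TL blocks. In both cases $\psi=\bigotimes_b\psi_b$, and the snapshot is

$$X=\bigotimes_b\big[(m_b+1)\psi_b-\mathbb 1\big]. \tag{2}$$

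The reason for this choice of $q_*$ is the following. Let $\mu(\xi)$ be the probability of the settings, times $1/d$ for each measurement made. Counting normalisations gives

$$p(\xi)=D\,\mu(\xi)\operatorname{Tr}[\rho\psi_\xi]. \tag{3}$$

On a space of dimension $m$, write $\Lambda_\lambda(A)=\lambda A+(1-\lambda)\operatorname{Tr}[A]\,\mathbb 1/m$.

**Lemma 1.** *For $q=1$ and for $q=q_*$, with their respective blocks,*

$$\Phi(A):=D\sum_\xi\mu(\xi)\operatorname{Tr}[\psi_\xi A]\,\psi_\xi=\Big(\bigotimes_b\Lambda_{1/(m_b+1)}\Big)(A). \tag{4}$$

*Proof.* The map $\Phi$ factorises over times. At the first and last times, the 2-design property gives $\Lambda_{1/(d+1)}$. At an intermediate time, the measured branch gives $\Lambda_{1/(d+1)}\otimes\Lambda_{1/(d+1)}$, because $U|a\rangle$ and $V|a\rangle$ are independent 2-designs for each $a$. This settles $q=1$.

In the unmeasured branch the projector is $|L\rangle\!\rangle\langle\!\langle L|/d$, with $L$ drawn from a 2-design. Its marginals are maximally mixed. For traceless $A,A',B,B'$,

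$$\mathbb E\,\operatorname{Tr}[L^\dagger BLA^T]\operatorname{Tr}[L^\dagger B'LA'^T]=\frac{\operatorname{Tr}[AA']\operatorname{Tr}[BB']}{d^2-1}.$$

This branch therefore fixes $\mathbb 1\otimes\mathbb 1$, annihilates $A\otimes\mathbb 1$ and $\mathbb 1\otimes B$, and multiplies $A\otimes B$ by $1/(d^2-1)$.

The mixture of the two branches has eigenvalue $q/(d+1)$ on $A\otimes\mathbb 1$ and $\mathbb 1\otimes B$. On $A\otimes B$ it has eigenvalue $q/(d+1)^2+(1-q)/(d^2-1)$. At $q=q_*$ both equal $1/(d^2+1)$. ∎

Measurements alone are thus relatively insensitive to terms that involve both $I_j$ and $O_j$, while unitaries see only those terms. At $q_*$ all directions are probed equally.

For a qubit, 14 settings per intermediate time are enough:

- With probability $1/10$ each, measure $\sigma_x$, $\sigma_y$ or $\sigma_z$, and then either flip the resulting eigenstate or leave it.
- With probability $1/20$ each, apply one of the eight gates $(\mathbb 1\pm i\sigma_x\pm i\sigma_y\pm i\sigma_z)/2$.

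The twenty projectors are the eigenbases of five commuting triples that partition the fifteen non-identity two-qubit Pauli operators. Equations (3) and (4) therefore still hold. The three-time experiment then has $6\cdot14\cdot3=252$ settings, against 324 in Ref. [4].

**Protocol 2: one ancilla qubit.** Draw a uniform shift $t_\ell\in\mathbb Z_d$ for each leg $\ell$, and prepare the ancilla in $|+\rangle$.

1. On each output leg $\ell$, put the system in a uniformly random basis state $|x_\ell\rangle$. After a measurement, this is done by a random cyclic shift chosen in advance. Then shift the system by $t_\ell$, controlled on the ancilla.
2. On each input leg $\ell$, shift the system by $-t_\ell$, controlled on the ancilla. Then measure the system, obtaining $x_\ell$.
3. Finally, measure the ancilla in the $\sigma_x$ or $\sigma_y$ basis, chosen at random. Call the observed state $(|0\rangle+\zeta|1\rangle)/\sqrt2$, with $\zeta\in\{\pm1,\pm i\}$.

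With $y=x+t$, the snapshot is

$$X=D\big(\bar\zeta\,|x\rangle\langle y|+\zeta\,|y\rangle\langle x|\big). \tag{5}$$

**Reconstruction.** Average the snapshots of $n$ runs to get $\bar X$, and set $W_{\rm lin}=\sqrt D\,\bar X$. Define

$$\|\Delta\|_*=\min\{\eta\ge0:\ -\eta W'\le\Delta\le\eta W'\ \text{for some process }W'\}.$$

Let $W_{\rm phys}$ be a process minimising $\|W_{\rm lin}-W_{\rm phys}\|_*$. This is a semidefinite program in the variables $W_{\rm phys}$ and $\eta W'$. Testers are positive and normalised, so $\|\Delta\|_\diamond\le\|\Delta\|_*$. The triangle inequality then gives

$$\|W_{\rm phys}-W\|_\diamond\le2\|W_{\rm lin}-W\|_* . \tag{6}$$

In this way the statistical error is carried through to the physical estimate.

Several ingredients of these protocols have precedents. Linear inversion with 2-designs is standard for states and channels [11, 12], and Eq. (2) with $q=1$ is the shadow estimator of Ref. [5]. The proportion $q_*$ matches the share of product bases in complete sets of mutually unbiased bases built from product and maximally entangled bases [13]. Protocol 2 is a Hadamard test that realises, across time, the two-element superpositions used for direct measurement of density matrices [14]. Unlike the scheme of Ref. [6], it measures the system mid-circuit. Sample bounds for a different object, temporal quasiprobability states, appear in Ref. [15].

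## 4 Results: optimal number of runs

Let $n^*$ be the least number of runs with which a protocol in a given class returns, for every process $W$, a process within strategy distance $\varepsilon$ of $W$ with probability at least $2/3$.

**Theorem 1.** *There are absolute constants $c,C,\varepsilon_0>0$ such that, for all $d\ge2$, $k\ge0$ and $0<\varepsilon\le\varepsilon_0$,*

$$c\,\mathcal C/\varepsilon^2\le n^*\le C\,\mathcal C/\varepsilon^2,$$

*with $\mathcal C$ as in the table. The lower bounds hold even if only $\|\hat\rho-\rho\|_1\le\varepsilon$ is required.*

| Class | $\mathcal C$ | $\mathcal C$ for a qubit | Attained by |
|---|---|---|---|
| MP | $(d^3+d^2-d)^{2k+2}$ | $100\cdot100^k$ | Protocol 1, $q=1$ |
| TL | $(d^3+d^2-d)^2(d^6+d^4-d^2)^k$ | $100\cdot76^k$ | Protocol 1, $q=q_*$ |
| SR | $D^3$ | $64\cdot64^k$ | Protocol 2 |
| U | $D^2$ | $16\cdot16^k$ | collective measurement |

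The proof is in the Appendix. For $k=0$, the last two rows recover the channel results of Refs. [7–9] for equal input and output dimensions.

The first row applies to the operations of Ref. [4] with any allocation of shots and any estimator. Protocol 1 beats all such schemes by a factor of order $(100/76)^k$. The gain already appears at three times. For Protocol 1,

$$\mathbb E\|\bar X-\rho\|_2^2=\frac{\Gamma/D-\operatorname{Tr}\rho^2}{n}$$

holds exactly, and $\Gamma/D$ falls from 625 at $q=1$ to 475 at $q=3/5$.

The theorem also shows which resources do not help. In the first three classes, feed-forward and adaptivity save at most a constant factor. So does enlarging the ancilla beyond one qubit within a run, whatever the values of $d$ and $k$.

The next result gives error bars with explicit constants.

**Theorem 2.** *For every process and every $n$, with probability at least $1-\delta$,*

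$$\|W_{\rm phys}-W\|_\diamond\le2\sqrt{\frac{10\,\Gamma\ln(2D/\delta)}{n}}. \tag{7}$$

*Here $\Gamma$ is given by Eq. (1) for Protocol 1, and $\Gamma=2D^3$ for Protocol 2.*

*Now take Protocol 1 on a qubit, with uniformly random Cliffords and $q=3/5$. Suppose each mid-circuit outcome $0$ or $1$ is independently misreported with known probability $e_0$ or $e_1$, and let $f=1-e_0-e_1>0$. Define $f'$ likewise for the final measurement. With the corrected snapshots given in the Appendix, Eq. (7) holds with*

$$\Gamma=10\,(1+9/f'^2)\,(46+30/f^2)^k .$$

The factor per time stays below 100 whenever $f^2>5/9$. The mid-circuit assignment probabilities reported in Ref. [4] correspond to $f=0.878$ and $f=0.949$, giving factors of about 85 and 79. Within this error model, Protocol 1 at those readout fidelities scales better than any measure-and-prepare protocol with perfect readout.

Our lower bound also closes a gap in state tomography. For $N$ qubits measured one at a time, $O(10^N/\varepsilon^2)$ copies suffice [16]. The best lower bound we know of is $\Omega(10^N/(\sqrt N\varepsilon^2))$ [17].

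**Corollary.** *For $\varepsilon\le\varepsilon_0$, learning an $N$-qubit state to trace-norm error $\varepsilon$ with adaptive single-qubit measurements takes $\Theta(10^N/\varepsilon^2)$ copies.*

## 5 Conclusion

We have found the number of runs needed for complete multi-time tomography at four levels of control, with error measured against all possible single-run experiments. The optimum without quantum memory is reached by leaving out some of the mid-circuit measurements. The optimum within a single run is reached with one ancilla qubit. Neither protocol needs feed-forward or reset.

The results have three limitations. First, they concern the worst case, and the hard instances lie near the completely depolarising process. Low-rank processes may be cheaper to learn, as low-rank channels are [8, 18]. Second, the constants are not optimised, so Eq. (7) is conservative for small experiments. Third, we assume, as Ref. [4] does, that the system does not interact with its environment during an operation. On hardware with slow readout, this means that the qubit must also be protected in the window where a measurement is omitted. Gate errors and readout back-action are not modelled.

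## Appendix: Error estimation and proofs of optimality

### Preliminaries

We use four facts about processes.

**(F1)** Processes form a convex set. If $H$ is Hermitian, $\|H\|\le1$ and $\operatorname{Tr}_{I_{k+1}}H=0$, then $(\mathbb 1+H)/\sqrt D$ is a process. Both claims follow from the defining constraints.

**(F2)** Applying a mixed-unitary channel to one leg of a process gives a process, since it inserts a channel on that wire. With convexity, this covers dephasing, and $\Lambda_\lambda$ on any block for $0\le\lambda\le1$.

**(F3)** If $\psi$ is a product over times of rank-one projectors, then $\operatorname{Tr}[\rho\psi]\le D^{-1/2}$. Indeed, each factor is an element of a valid instrument, so $\operatorname{Tr}[W\psi]\le1$.

**(F4)** For $m\ge2$ we have $\frac{m^2+m}{m^2+m-1}\le\frac65\le m^{1/3}$. Hence

$$w_{\max}:=\prod_b(m_b+1)\le\Gamma D^{-5/3}.$$

We also use two published concentration results. Let $Z=\sum_iZ_i$ be a sum of independent, centred, Hermitian $D\times D$ matrices with $\|Z_i\|\le R$. Put

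$$\sigma^2=\|\mathbb EZ^2\|,\qquad v^2=\sup_{\|A\|_2\le1}\mathbb E|\operatorname{Tr}AZ|^2 .$$

The matrix Bernstein inequality [19] states

$$\Pr[\|Z\|\ge\eta]\le2D\exp\Big(-\frac{\eta^2/2}{\sigma^2+R\eta/3}\Big). \tag{8}$$

Corollary 2.2 of Ref. [20] and Corollary 2.7 of Ref. [21] together give, with $l=\ln D$ and an absolute constant $C_1$,

$$\mathbb E\|Z\|\le2\sigma+C_1\big(\sqrt{v\sigma}\,l^{3/4}+v\,l^{1/2}+R^{1/3}\sigma^{2/3}l^{2/3}+R\,l\big).$$

Powers of $D$ dominate powers of $l$. So there is an absolute constant $C_0\ge1$ such that

$$\sigma\le s\ \text{ and }\ v,R\le2sD^{-1/12}\quad\Longrightarrow\quad\mathbb E\|Z\|\le C_0s. \tag{9}$$

### Error estimation in the strategy norm

The key observation is that the second moment of each snapshot is itself proportional to a process. Rescaling by that process controls all testers at once.

**Lemma 2.** *Suppose that, for some number $\Gamma$, the snapshot satisfies:*

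- *(a) $\mathbb EX=\rho$;*
- *(b) $\mathbb EX^2=(\Gamma/D)\rho'$, where $\sqrt D\rho'$ is a process;*
- *(c) $\|X\|\le\Gamma/D^2$.*

*Then Eq. (7) holds. Suppose also that $n\ge\Gamma$ and*

- *(d) $\mathbb E|\operatorname{Tr}AX|^2\le2\Gamma D^{-13/6}\|A\|_2^2$ for all $A$.*

*Then $\mathbb E\|W_{\rm phys}-W\|_\diamond\le4C_0\sqrt{\Gamma/n}$.*

*Proof.* Put $S=\rho'+\mathbb 1/D$ and $Y=S^{-1/2}(X-\rho)S^{-1/2}$. Since $S^{-1}\le D\mathbb 1$,

$$\mathbb E[(X-\rho)S^{-1}(X-\rho)]\le D\,\mathbb EX^2=\Gamma\rho'\le\Gamma S .$$

Thus $\mathbb EY^2\le\Gamma\mathbb 1$. By (a) and (c), $\|Y\|\le2\Gamma/D\le\Gamma/2$.

Let $Z$ be the average of $Y$ over the runs, so that $\pm(\bar X-\rho)\le\|Z\|S$. By (F1), $\sqrt DS/2$ is a process. Hence $\|W_{\rm lin}-W\|_*\le2\|Z\|$, and Eq. (6) gives

$$\|W_{\rm phys}-W\|_\diamond\le4\|Z\| .$$

For $\eta\le1$, Eq. (8) gives $\Pr[\|Z\|\ge\eta]\le2D\,e^{-3n\eta^2/(7\Gamma)}$. Take $\eta=\frac12\sqrt{10\Gamma\ln(2D/\delta)/n}$ to obtain Eq. (7). If this $\eta$ exceeds $1$, Eq. (7) is trivial, since processes are at distance at most $2$.

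For the last claim, let $s=\sqrt{\Gamma/n}\le1$. Then $\sigma\le s$, and we may take $R=2s^2/D\le2s/D$. Since $\|S^{-1/2}AS^{-1/2}\|_2\le D\|A\|_2$, condition (d) gives $v^2\le2s^2D^{-1/6}$. Now apply Eq. (9). ∎

By Markov's inequality, $n\ge144C_0^2\Gamma/\varepsilon^2$ runs then suffice. For the first three upper bounds of Theorem 1, and the first part of Theorem 2, it remains to check (a)–(d).

**Protocol 1.** Equations (3) and (4) give $\mathbb E\psi=\Phi(\rho)$, and Eq. (2) says $X=\Phi^{-1}(\psi)$. This proves (a).

On each block, $[(m+1)\psi_b-\mathbb 1]^2=\mathcal L(\psi_b)$, where $\mathcal L(A)=(m^2-1)A+\operatorname{Tr}[A]\mathbb 1$. Evaluating on $\mathbb 1$ and on traceless operators shows

$$\mathcal L\circ\Lambda_{1/(m+1)}=(m^2+m-1)\,\Lambda_{(m-1)/(m^2+m-1)}. \tag{10}$$

Taking the product over blocks and using (F2) proves (b). The trace of (b) gives the mean squared error quoted in Section 4.

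For (c), note that $\|X\|=D$ and $\Gamma\ge D^3$.

For (d), use that $\Phi$ is self-adjoint with $\|\Phi^{-1}\|=w_{\max}$. By (F3) and (F4),

$$\mathbb E|\operatorname{Tr}AX|^2\le D^{1/2}\sum_\xi\mu(\xi)\big|\operatorname{Tr}[\Phi^{-1}(A)\psi_\xi]\big|^2=D^{-1/2}\operatorname{Tr}[A^\dagger\Phi^{-1}(A)]\le\Gamma D^{-13/6}\|A\|_2^2 .$$

**Protocol 2.** Take $\Gamma=2D^3$. The two ancilla branches impose the basis strings $x$ and $y$ on the legs. For fixed settings, the tester element is therefore $|\phi\rangle\langle\phi|$ with $|\phi\rangle=(|x\rangle+\zeta|y\rangle)/2$. The settings have probability $D^{-1}\cdot D^{-1/2}\cdot\frac12$. Hence

$$p(x,y,\zeta)=\frac{\rho_{xx}+\rho_{yy}+\zeta\rho_{xy}+\bar\zeta\rho_{yx}}{8D}.$$

Summing over $\zeta$ gives

$$\sum_\zeta p=\frac{\rho_{xx}+\rho_{yy}}{2D},\qquad\sum_\zeta\bar\zeta\,p=\frac{\rho_{xy}}{2D},\qquad\sum_\zeta\zeta^2p=0 .$$

The second identity proves (a). Next,

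$$X^2=D^2\big(|x\rangle\langle x|+|y\rangle\langle y|+2\delta_{xy}\zeta^2|x\rangle\langle x|\big).$$

The other two identities then give $\mathbb EX^2=D^2(\operatorname{diag}\rho+\mathbb 1/D)$. This proves (b), by (F1) and (F2). Condition (c) is $\|X\|\le2D$.

Finally, $\sum_\zeta p\le D^{-3/2}$ by (F3), and $|\operatorname{Tr}AX|^2\le2D^2(|A_{xy}|^2+|A_{yx}|^2)$. So $\mathbb E|\operatorname{Tr}AX|^2\le4D^{1/2}\|A\|_2^2$, which implies (d).

### Unrestricted upper bound

We adapt the purification method used for states [22] and channels [8]. Prepare $\rho^{\otimes n}$. There is a channel, independent of $\rho$, that maps this state to $n$ copies of a Haar-random purification $|\Psi\rangle\in\mathbb C^D\otimes\mathbb C^D$ [23].

The covariant pure-state measurement [24] then returns $|\phi\rangle$ with density proportional to $|\langle\phi|\Psi\rangle|^{2n}$. Up to a phase,

$$|\phi\rangle=\sqrt{1-\gamma}\,|\Psi\rangle+\sqrt\gamma\,|\chi\rangle .$$

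Here $\mathbb E\gamma=(D^2-1)/(n+D^2)$. The vector $\chi$ is uniform on the unit sphere orthogonal to $\Psi$ and independent of $\gamma$.

The operator $|\phi\rangle\langle\phi|-|\Psi\rangle\langle\Psi|$ has eigenvalues $\pm\sqrt\gamma$ on the span of $\Psi$ and $\chi$. Let $\hat\rho$ be the first marginal of $\phi$, and regard $\chi$ as a $D\times D$ matrix. Tracing out the second factor gives

$$\pm(\hat\rho-\rho)\le\sqrt\gamma\,(\rho+\|\chi\|^2\mathbb 1).$$

With $W_{\rm lin}=\sqrt D\hat\rho$, fact (F1) yields $\|W_{\rm lin}-W\|_*\le\sqrt\gamma\,(1+D\|\chi\|^2)$.

Let $g$ be a standard complex Gaussian $D\times D$ matrix, for which $\mathbb E\|g\|^2=O(D)$. Let $g_\perp$ be its component orthogonal to $\Psi$. The direction of $g_\perp$ is distributed as $\chi$ and is independent of its length. By Jensen's inequality,

$$(D^2-1)\,\mathbb E\|\chi\|^2=\mathbb E\|g_\perp\|^2\le\mathbb E\|g\|^2 .$$

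Hence $\mathbb E\|W_{\rm lin}-W\|_*=O(D/\sqrt n)$. Equation (6) and Markov's inequality complete the bound.

### Lower bounds

We perturb the completely depolarising process with random signs and apply Assouad's method [25]. Perturbations of this kind were used for states in Ref. [17]. The new element is a weight on each direction, matched to how poorly separable testers can see it. We write sums over outcomes; for continuous outcomes they become integrals.

**Weights.** On each leg, choose a Hermitian operator basis that contains $\mathbb 1$ and satisfies $\operatorname{Tr}[P_aP_{a'}]=d\,\delta_{aa'}$. For a tensor product $P$ of basis elements, set

$$\pi_P=\frac1\Gamma\prod_{b:\,P_b\ne\mathbb 1}(m_b+1).$$

On a block of dimension $m$, completeness of the basis gives

$$\sum_{P_b\ne\mathbb 1}P_b^2=(m^2-1)\mathbb 1,\qquad\sum_{P_b\ne\mathbb 1}\langle u|P_b|u\rangle^2=m-1$$

for every unit vector $u$. Moreover, $1+(m+1)(m^2-1)=m(m^2+m-1)$. Therefore

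$$\sum_P\pi_P=1,\qquad\sum_P\pi_PP^2=\mathbb 1,\qquad\sum_P\pi_P^2\operatorname{Tr}[\tau P]^2\le\frac1\Gamma \tag{11}$$

for every state $\tau$ separable across the blocks. The last relation is an equality for pure product states and extends by convexity.

Let $\mathcal P$ be the set of products that are not the identity on $I_{k+1}$, and let $\Pi=\sum_{P\in\mathcal P}\pi_P$. Replacing the identity on that leg by any of the other $d^2-1$ elements never lowers $\pi_P$. Hence $\Pi\ge3/4$.

**Hard processes.** For uniform signs $z\in\{\pm1\}^{\mathcal P}$, put

$$G_z=\sum_{P\in\mathcal P}z_P\sqrt{\pi_P}\,P .$$

Equation (11) gives $\sigma\le1$. The $P$ are orthogonal with $\|P\|\le\|P\|_2=\sqrt D$. So $v^2$ and $R^2$ are at most $D\max_P\pi_P$, which is at most $D^{-2/3}$ by (F4). Equation (9) gives $\mathbb E\|G_z\|\le C_0$.

Set

$$B=64C_0,\qquad\varepsilon_0=\frac1{64B^2},\qquad\alpha=32B\varepsilon,$$

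so that $\alpha B\le1/2$. Call $z$ *good* if $\|G_z\|\le B$. By Markov's inequality, this fails with probability at most $1/64$. Put $H_z=\alpha G_z$ for good $z$, and $H_z=0$ otherwise. By (F1), $\rho_z=(\mathbb 1+H_z)/D$ is the Choi state of a process.

**Tomography recovers most of the signs.** Suppose a protocol achieves $\|\hat\rho-\rho\|_1\le\varepsilon$ with probability at least $2/3$ for every process. Let $\hat z$ be the good string whose state is closest to $\hat\rho$ in trace norm. Let $h$ be the sum of $\pi_P$ over those $P$ with $\hat z_P\ne z_P$.

If $z$ is good and the protocol succeeds, then $\|G_{\hat z}-G_z\|_1\le2\varepsilon D/\alpha$ and $\|G_{\hat z}-G_z\|\le2B$. Hölder's inequality gives

$$4Dh=\|G_{\hat z}-G_z\|_2^2\le4B\varepsilon D/\alpha,$$

so $h\le1/32\le\Pi/24$. In every other case $h\le\Pi$. Therefore

$$\mathbb Eh\le\Big(\frac1{24}+\frac13+\frac1{64}\Big)\Pi=\frac{25}{64}\,\Pi. \tag{12}$$

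**Classes MP, TL and SR.** Let $\mathbb P_z$ be the distribution of the whole record. Let $z^P$ be $z$ with the sign at $P$ flipped.

Given the earlier runs, the next run uses some tester $\{T_\xi\}$. Put $p_0(\xi)=\operatorname{Tr}T_\xi/\sqrt D$, which is a probability distribution. For nonzero $T_\xi$ put $\tau_\xi=T_\xi/\operatorname{Tr}T_\xi$, which is separable across the blocks. Then

$$p_z(\xi)=p_0(\xi)\big(1+\operatorname{Tr}[\tau_\xi H_z]\big)\ge p_0(\xi)/2 .$$

If $z$ and $z^P$ are both good, bounding relative entropy by the $\chi^2$ divergence gives

$$\mathrm{KL}(p_z\|p_{z^P})\le8\alpha^2\pi_P\sum_\xi p_0(\xi)\operatorname{Tr}[\tau_\xi P]^2 .$$

Multiply by $\pi_P$ and sum over $P$. By Eq. (11), the result is at most $8\alpha^2/\Gamma$ for every history. In the chain rule for $\mathrm{KL}(\mathbb P_z\|\mathbb P_{z^P})$, histories are drawn from $\mathbb P_z$, whichever $P$ is flipped. So for good $z$,

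$$\sum_{P:\ z^P\text{ good}}\pi_P\,\mathrm{KL}(\mathbb P_z\|\mathbb P_{z^P})\le\frac{8n\alpha^2}{\Gamma}.$$

For each $P$, the probability that $z$ or $z^P$ is not good is at most $1/32$. Pinsker's inequality and Cauchy–Schwarz now bound the total variation distances:

$$\sum_{P\in\mathcal P}\pi_P\,\mathbb E_z\mathrm{TV}(\mathbb P_z,\mathbb P_{z^P})\le\frac1{32}+2\alpha\sqrt{n/\Gamma}.$$

Any guess of $z_P$ is wrong with probability at least $\frac12[1-\mathbb E_z\mathrm{TV}(\mathbb P_z,\mathbb P_{z^P})]$. Hence

$$\mathbb Eh\ge\frac\Pi2-\frac1{64}-\alpha\sqrt{n/\Gamma}.$$

Comparing with Eq. (12) and using $\Pi\ge3/4$ gives $\alpha\sqrt{n/\Gamma}\ge1/16$. That is,

$$n\ge\frac{\Gamma}{(512B\varepsilon)^2}.$$

For MP and TL we have $\Gamma=\mathcal C$, and for SR we have $\Gamma\ge D^3$.

For the Corollary, take $N$ blocks of dimension 2, so that $D=2^N$ and $\Gamma=10^N$. Let $\mathcal P$ contain all non-identity Pauli strings, so that $\Pi\ge9/10$. Let $T_\xi$ be the separable POVM elements, with $p_0(\xi)=\operatorname{Tr}T_\xi/D$. The argument is otherwise unchanged.

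**Class U.** Use a single block. The $M=|\mathcal P|\ge3D^2/4$ weights are then equal, and Eq. (12) says that the average error per sign is at most $25/64$. The signs are independent. Fano's inequality and concavity of the binary entropy $H_2$ give

$$I(z:\hat z)\ge M\big[\ln2-H_2(25/64)\big]\ge2M(7/64)^2\ge M/50 .$$

We bound the same information from above by a geometric Rényi argument, as in Ref. [26]. Let $\mathbb P_0$ be the record distribution for $H=0$, and put $J=(\mathbb 1+H_z)^{\otimes n}$. Cauchy–Schwarz gives $\operatorname{Tr}[T_\xi J]^2\le\operatorname{Tr}[T_\xi]\operatorname{Tr}[T_\xi J^2]$, so

$$\sum_\xi\frac{\mathbb P_z(\xi)^2}{\mathbb P_0(\xi)}\le D^{-n/2}\sum_\xi\operatorname{Tr}[T_\xi J^2].$$

With $\beta=1+\alpha^2B^2$ we have

$$0\le(\mathbb 1+H_z)^2\le\beta\,(\mathbb 1+2H_z/\beta).$$

By (F1), $(\mathbb 1+2H_z/\beta)/\sqrt D$ is a process, so its outcome probabilities sum to one. The sum above is therefore at most $\beta^n$. Hence

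$$I(z:\hat z)\le\mathbb E_z\mathrm{KL}(\mathbb P_z\|\mathbb P_0)\le n\ln\beta\le n\alpha^2B^2 .$$

It follows that $n\ge3D^2/(200\alpha^2B^2)=\Omega(D^2/\varepsilon^2)$. This completes the proof of Theorem 1.

### Readout errors

We prove the second part of Theorem 2, using twirling as in robust shadow estimation [27].

At a measured intermediate time, the true projector is $\psi_b=\frac14(\mathbb 1+P)(\mathbb 1+Q)$. Here $P$ and $Q$ are signed Pauli operators on $I_j$ and $O_j$. The record shows $rP$ and $rQ$, where $r=-1$ if the outcome is misreported and $r=1$ otherwise.

The triples $(U,V,a)$ and $(U\sigma_x,V\sigma_x,1-a)$ have the same projector and the same weight $\mu$. Given all the true projectors, the physical outcomes are therefore independent uniform bits. So the signs $r$ are independent, with mean $f$, or $f'$ at the last time.

At measured intermediate times and at the last time, replace the factors in Eq. (2) by, respectively,

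$$X_b=\tfrac14\big[\mathbb 1+\tfrac{5r}{f}(P+Q)+5PQ\big],\qquad X_b=\tfrac12\big[\mathbb 1+\tfrac{3r}{f'}P\big].$$

Both depend only on the record. Averaging over $r$ restores the ideal factors, which proves (a).

For (b), let $\psi_b'=\frac14(\mathbb 1-P)(\mathbb 1-Q)$. At a measured intermediate time,

$$\mathbb E_rX_b^2=(5\psi_b-\mathbb 1)^2+\tfrac{25}4(f^{-2}-1)(\psi_b+\psi_b').$$

The measured branch has weight $3/5$, so the map in Eq. (10) gains the term

$$\tfrac{15}4(f^{-2}-1)\big(\Lambda_{1/3}\otimes\Lambda_{1/3}+\Lambda_{-1/3}\otimes\Lambda_{-1/3}\big).$$

Both $\Lambda_{\pm1/3}$ are Pauli channels, so (F2) applies. The factor of $\Gamma$ at this time becomes $4\big[19+\frac{15}2(f^{-2}-1)\big]=46+30/f^2$.

At the last time, $\mathbb E_rX_b^2$ gains $\frac94(f'^{-2}-1)\mathbb 1$. The map gains $\frac92(f'^{-2}-1)\Lambda_0$, and the factor becomes $1+9/f'^2$. This proves (b).

For (c), the operator norms of the initial, intermediate and final factors are at most

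$$2\le\frac{10}4,\qquad\frac{3+5/f}2\le\frac{46+30/f^2}{16},\qquad\frac{1+3/f'}2\le\frac{1+9/f'^2}4,$$

where the inequalities hold for all $f,f'\in(0,1]$. Multiplying them gives $\|X\|\le\Gamma/D^2$. Lemma 2 now yields Eq. (7). ∎
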